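\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\su}{\mathsf u}
\newcommand{\sw}{\mathsf w}
\newcommand{\se}{\mathsf e}
\newcommand{\sV}{\mathsf V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Alt}{Alt}

\title{Determinant and theta function formulae for the form factors\\ of cyclic models of arbitrary rank}
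\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the integrals of motion of the three-dimensional Zamolodchikov--Bazhanov--Baxter model on an $n\times m$ layer, with any number $N$ of states. They also define the cyclic chains underlying the $sl_n$ chiral Potts model, and for $n=2$ the Bazhanov--Stroganov chain. We prove that each of the $N^2$ Weyl monomials at a site has form factors given by a single determinant of size $(n-1)(m-1)$. The only hypothesis is an explicit condition on the classical averages, satisfied by generic couplings and by generic homogeneous couplings. For generic couplings we then express the spin form factors through Riemann theta functions of the classical spectral curve. Along the chain, the exact quantum form factor of the spin is a classical Baker--Akhiezer function.
\end{abstract}

\tableofcontents

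\section{Introduction}

Grosjean, Maillet and Niccoli \cite{GMN} used Sklyanin's separation of variables (SOV) \cite{Sk} to compute form factors in the Bazhanov--Stroganov chain \cite{BS}. They obtained determinants whose entries are bilinear in solutions of Baxter equations, as Smirnov had for the Toda chain \cite{Sm}, and suggested that this structure is universal. Here we establish it in arbitrary rank, for the cyclic chains behind the $sl_n$ chiral Potts model \cite{BKMS}. Equivalently, we establish it for the three-dimensional Zamolodchikov--Bazhanov--Baxter (ZBB) model \cite{Z,BB}. We also identify the resulting determinants with theta functions.

\subsection{Literature summary}

In rank one, \cite{GMN} gives single determinants for two local operators and for a basis of elementary operators, hence sums of determinants for the other local operators. The dependence on the site is carried by a propagator, which is constructed there for parameters on a chiral Potts curve. Factorized form factors are known for $N=2$ \cite{GIPST} and in the superintegrable case \cite{Io}.

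For rational chains of higher rank in highest weight representations, SOV bases and scalar products were developed in \cite{MN,MNV,CGL}. Determinant formulae for overlaps and form factors followed in \cite{GLR,GPR}. We use an idea found in \cite{GLR}: two models with a common SOV basis have overlaps of determinant form.

For cyclic models of higher rank, Sergeev \cite{S00} found the generating function of the integrals of motion and the functional equation for its eigenvalues. In \cite{S04} he announced a parametrization of a projector onto separated states. A Frobenius property for the related quantized six-vertex model is proved in \cite{IKTY}. Sergeev's system belongs to the dimer integrable systems of Goncharov and Kenyon \cite{GK}, whose classical spectral transform was inverted in \cite{Fock,GGK}. Theta functions and their rational limits parametrize isospectral families of couplings in \cite{PS,GPS}. To our knowledge, no form factor formula was available for these models with arbitrary $n$ and $m$, and the theta function formulae for matrix elements are new even for $n=2$.

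\subsection{Motivations and results}

Sklyanin's operator $\mathsf B$ is complicated in higher rank, and cyclic representations have no highest weight vector to start from. We do not use this operator. We attach separate variables to each site $o$, by deleting the equation at $o$ from Sergeev's linear problem. They commute with the whole Weyl algebra at $o$, so the quantum inverse problem becomes trivial. The result is Theorem \ref{main}:
\[
\langle t|\su_o^r\sw_o^{r'}|t'\rangle=\vartheta^{\,r'}\det_{l,a}\big(\bar Q_l\,x^a(p_l)\,Q'_l\big).
\]
Here $p_1,\dots,p_g$ form the classical divisor of the site, $a$ runs over the interior points of the Newton polygon, $\bar Q_l$ and $Q_l'$ solve $N\times N$ Baxter equations, and $\vartheta$ is a conserved charge. Theorem \ref{theta} then expresses the dependence of spin form factors on the divisor and on the site by theta functions.

The commutativity of ratios of determinants with commuting rows, which we use repeatedly, is due to Enriquez and Rubtsov \cite{ER} and to Babelon and Talon \cite{BT}.

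\subsection{Paper organization}

Section 2 defines the model and its classical divisor. Section 3 introduces a dual form of the linear problem. Section 4 constructs the SOV representation. The determinant formulae are proved in Section 5 and the theta function formulae in Section 6. Section 7 discusses their scope.

\section{The Zamolodchikov--Bazhanov--Baxter model}

\subsection{Definitions and first properties}

Fix integers $N,n,m\ge2$ and put $g=(n-1)(m-1)$, $\epsilon=(-1)^{N-1}$. Choose $q$ such that $q^2$ is a primitive $N$-th root of unity and $q^N=\epsilon$. Let $\su,\sw$ be $N\times N$ matrices with $\su\sw=q^2\sw\su$ and $\su^N=\sw^N=1$. For $a\in\Z^2$ put
\[
\se^a=q^{-a_1a_2}\su^{a_1}\sw^{a_2},\qquad\text{so that}\quad \se^a\se^b=q^{a\wedge b}\se^{a+b},\quad a\wedge b=a_1b_2-a_2b_1 .
\]
Each site $v=(i,j)\in\Z_n\times\Z_m$ carries a copy of $\C^N$, and $\cH=\bigotimes_v\C^N$. The faces $f$ of the lattice are labelled by the same set, the site $v$ touching the faces $v+\delta$, $\delta\in\{0,1\}^2$. Given couplings $k_v^\delta\in\C^*$ with $k_v^{00}=1$, the linear problem is
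\begin{equation}\label{lin}
\sum_{\delta}k_v^\delta\,\se_v^\delta\,\varphi_{v+\delta}=0,\qquad
\varphi_{i+n,j}=\lambda\varphi_{i,j},\quad\varphi_{i,j+m}=\mu\varphi_{i,j}.
\end{equation}
With representatives $0\le i<n$, $0\le j<m$ it reads $K(\lambda,\mu)\varphi=0$. Entries in different rows of $K$ commute, so $J=\det K$ is unambiguous. It does not depend on the choice of origin.

The operator $J$ generates the integrals of motion of the ZBB model \cite{S00}. Read in the direction $j$, (\ref{lin}) is a chain of length $m$ with $n\times n$ cyclic Lax operators. For $n=2$ it is the Bazhanov--Stroganov chain, and $\su_v$ is the chiral Potts spin \cite[Section 2.1]{GPS}.

The pairs $e=(v,\delta)$ are the edges of a bipartite square lattice $\Gamma$ on the torus, joining sites to faces. Let $[e]\in\{0,1\}^2$ be the exponents of $\lambda,\mu$ in the entry $K_e$. The terms of $J$ correspond to perfect matchings $M$, and
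\[
[M]=\sum_{e\in M}[e]\ \in\ \Delta=\{0,\dots,m\}\times\{0,\dots,n\}.
\]
The set $\Delta^\circ$ of interior points of $\Delta$ has $g$ elements. If $[M]=a$, each vertical line has $a_1$ sites with $\delta_1=1$, and each horizontal line has $a_2$ sites with $\delta_2=1$.

Put $\mathsf U_j=\prod_i\su_{ij}$ and $\mathsf W_i=\prod_j\sw_{ij}$. Choose one horizontal and one vertical \emph{reference line}, with operators $\mathsf U,\mathsf W$. These form a Weyl pair, so $\cH=\cH_0\otimes\C^N$ with $\mathsf U=1\otimes\su$ and $\mathsf W=1\otimes\sw$. By the preceding count,
\begin{equation}
J(\lambda,\mu)=\sum_{a\in\Delta}H_a\otimes\lambda^{a_1}\mu^{a_2}\se^a ,
\end{equation}
and the $H_a$ commute with the \emph{charges} $\mathsf U_j\mathsf U^{-1}$ and $\Theta_i=\mathsf W_i\mathsf W^{-1}$. The charges commute, and their nontrivial monomials are traceless. They therefore split $\cH_0$ into $N^{n+m-2}$ \emph{sectors} of dimension $N^g$.

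The coefficients of $\lambda^0$ and $\lambda^m$ in $J$ have the form
\begin{equation}\label{bdry}
\prod_i(1+c_i\,\mu\mathsf W_i),\qquad c\prod_j\mathsf U_j\prod_i(1+c_i'\,\mu\mathsf W_i),
\end{equation}
where $c_i,c'_i$ are monomials in the couplings of line $i$. Those of $\mu^0$ and $\mu^n$ are similar. Hence for $a\notin\Delta^\circ$ the operator $H_a$ is a known scalar on each sector.

Let $\cW$ be the algebra generated by $x^{\pm1},y^{\pm1}$ with $xy=q^2yx$, and write $x^a=q^{-a_1a_2}x^{a_1}y^{a_2}$ for $a\in\Z^2$. The elements $X=x^N$ and $Y=y^N$ are central. For a point $p=(\lambda^N,\mu^N)$ of $(\C^*)^2$, with roots $\lambda,\mu$ chosen once, $h(p)$ denotes the image of $h\in\cW$ under $x\mapsto\lambda\su$, $y\mapsto\mu\sw$. The \emph{Baxter operator} of $t\in\C^\Delta$ is
\[
P_t=\sum_{a\in\Delta}t_ax^a .
\]
For diagonal $\su$, the equation $P_t(p)Q=0$ is a cyclic difference equation of order $n$. Conjugation by $\su$ and $\sw$ shows that $\det P_t(p)$ is a polynomial in $X,Y$, which we denote by $\det P_t$.

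\subsection{Operator averages}

Let $L$ be a square matrix whose entries in different rows commute. Then $\det L$ is alternating in the columns and has the usual Laplace expansions along columns. In particular, its cofactors satisfy Cramer's identities
\begin{equation}\label{cramer}
\sum_vC_{vf}L_{vf'}=\sum_vL_{vf'}C_{vf}=\delta_{ff'}\det L .
\end{equation}
The rings over which we invert matrices are finite-dimensional or lie in skew fields, so one-sided inverses are two-sided. Thus $L$ and its transpose are invertible whenever $\det L$ is.

\begin{lemma}\label{frob}
Let $L$ be a $d\times d$ matrix in which the nonzero entries of row $v$ are multiples of distinct $\se^\delta$, $\delta\in\{0,1\}^2$, acting on the $v$-th factor of $(\C^N)^{\otimes d}$. Let $\mathcal L$ be the numerical matrix of their $N\times N$ determinants, with cofactors $\cC_{vf}$.
\begin{itemize}
\item[a)] The operator $\det L$ has determinant $\pm(\det\mathcal L)^{N^{d-1}}$.
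\item[b)] If $\cC_{vf_0}\ne0$, the operators $c_f=C_{vf_0}^{-1}C_{vf}$ commute and $c_f^N=\cC_{vf}/\cC_{vf_0}$. The null vectors of $L$ are the vectors $(c_f\varphi)_f$ with $\varphi\in\ker\det L$.
\end{itemize}
\end{lemma}

\begin{proof}
For scalars $s_f$, the matrix $\sum_fL_{vf}s_f$ is cyclic bidiagonal. Expanding its determinant gives
\begin{equation}\label{fermat}
\det\nolimits_{\C^N}\sum_fL_{vf}s_f=\sum_f\mathcal L_{vf}s_f^N .
\end{equation}
We use induction on $d$, the case $d=1$ being clear. In b), $C_{vf_0}$ is invertible by a) for $d-1$. So the system $\sum_fL_{v'f}c_f=0$ ($v'\ne v$), $c_{f_0}=1$, has a unique solution, which by (\ref{cramer}) is the stated one. For two distinct rows $v',v''\ne v$ it follows that
\[
\sum_{f,f'}L_{v'f}L_{v''f'}[c_f,c_{f'}]=0 .
\]
Multiply by complementary minors and sum over $v',v''$. The Laplace expansion along two columns gives $C_{vf_0}[c_f,c_{f'}]=0$, so the $c_f$ commute.

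By (\ref{fermat}), the polynomial $\sum_f\mathcal L_{v'f}s_f^N$ is a left multiple of $\sum_fL_{v'f}s_f$. Substituting the commuting $c_f$ on the right gives $\sum_f\mathcal L_{v'f}c_f^N=0$ for $v'\neq v$, which determines $c_f^N$. The identity $\det L=C_{vf_0}\sum_fL_{vf}c_f$ gives the null vectors.

The same identity gives a), after triangularizing the $c_f$ simultaneously and applying (\ref{fermat}). Since a) is a polynomial identity in the coefficients, this suffices if the support of $L$ contains a permutation. Otherwise both sides vanish.
\end{proof}

For $L=K$ we obtain the \emph{classical matrix} $\cK(X,Y)$. It is given by (\ref{lin}) with $k_v^\delta\se_v^\delta$ replaced by $\epsilon(k_v^\delta)^N$ for $\delta\ne0$, and $\lambda,\mu$ replaced by $X,Y$. Put $\cP=\det\cK$, and let $\Sigma\subset\PP\times\PP$ be the curve $\cP=0$. It has bidegree $(m,n)$ and arithmetic genus $g$.

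\subsection{The classical divisor}

Fix a site $o$. We call the couplings \emph{admissible at $o$} if the cofactors $\cC_{of}$ of $\cK$, for all faces $f$, have exactly $g$ common zeros $p_1,\dots,p_g$ in $(\C^*)^2$. We then write $D_o=p_1+\dots+p_g$. This divisor does not depend on the couplings at $o$.

Choose the origin so that $o=(n-1,m-1)$, and let $\cK'$ be $\cK$ without row $o$. It has $g$ constant rows, $m-1$ rows linear in $X$, and $n-1$ rows linear in $Y$. So it extends to $\PP\times\PP$. It has full rank at $(0,0)$ and $(\infty,\infty)$, because the corresponding coefficients of $\cP$ are nonzero. Its degeneracy locus therefore contains no boundary line. When this locus is finite, Porteous' formula gives it length $(m-1)(n-1)=g$.

For admissible couplings it follows that the $p_l$ are reduced points and that $\cK'$ has full rank everywhere else on $\PP\times\PP$. It also follows that admissibility is Zariski open, and that the $p_l$ are locally holomorphic in the couplings.

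For $z\in\C^4$, let $\cP_z$ be $\cP$ with the entries of row $o$ multiplied by the $z_\delta$. It is linear in $z$ and vanishes at each $p_l$. Put $\nu_l(z)=d\cP_z(p_l)\in\C^2$.

\begin{lemma}\label{hom}
Suppose that $k_v^\delta=k^\delta$ for all $v$, and that $\kappa=\epsilon\big(k^{11}/(k^{10}k^{01})\big)^N\notin[0,\infty)$. Then the couplings are admissible at every site, $\cP$ is irreducible, and the maps $\nu_l$ are surjective with pairwise distinct kernels.
\end{lemma}

\begin{proof}
The matrix $\cK$ is diagonalized by the plane waves $\chi(i,j)=\xi^i\eta^j$ with $\xi^n=X$, $\eta^m=Y$. After rescaling, its eigenvalues are $R(\chi)=1+\xi+\eta+\kappa\xi\eta$. So $\Sigma$ is the image of the rational curve $R=0$.

We use the two-to-one property familiar from Harnack curves \cite{KOS}. On $R=0$, the level sets of $|\xi|$ and of $|\eta|=|1+\xi|/|1+\kappa\xi|$ are circles in the $\xi$-sphere. Two such circles coincide only if $-1$ and $-1/\kappa$ are inverse points for the first, which forces $\kappa>0$. Hence they meet at most twice. If they meet twice, they cross with opposite signs, so $\operatorname{Im}(d\log\eta/d\log\xi)$ has opposite signs at the two points.

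Thus at most two factors of $\cP=\prod R(\chi)$ vanish at any point of $(\C^*)^2$, and then their differentials are independent. So $\cP$ is irreducible and $\Sigma$ has only nodes in $(\C^*)^2$. Each boundary line contains one point of $\Sigma$, which has a single preimage and is smooth. As $\Sigma$ is rational, it has exactly $g$ nodes.

Now $nm\,\cC_{of}=\sum_\chi\chi(f-o)\prod_{\chi'\ne\chi}R(\chi')$. These vanish for all $f$ exactly at the nodes. If $\chi_1,\chi_2$ lie over $p_l$, then $\nu_l(z)$ is proportional to
\[
R_z(\chi_1)\,dR(\chi_2)+R_z(\chi_2)\,dR(\chi_1),\qquad R_z=z_{00}+z_{10}\xi+z_{01}\eta+z_{11}\kappa\xi\eta .
\]
The $R_z$ cut out the complete linear system of degree two on $R=0$. Hence $\nu_l$ is surjective, and its kernel determines the pair $\{\chi_1,\chi_2\}$.
\end{proof}

In particular generic couplings are admissible, and homogeneous couplings are admissible for all but finitely many $\kappa$.

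\section{The dual linear problem}

\subsection{Duality and the functional equation}

A \emph{chain} $\gamma$ is an integer function on the edges of $\Gamma$. It is a \emph{cycle} if its sum at every site and every face is zero. Put $\gamma_v=\sum_\delta\gamma(v,\delta)\delta$ and $\gamma^f=\sum_\delta\gamma(f-\delta,\delta)\delta$, and define
\[
B(\gamma,\gamma')=\sum_v\gamma_v\wedge\gamma'_v,\qquad
F(\gamma,\gamma')=\sum_f\gamma^f\wedge\gamma'^f,\qquad
T(\gamma,\gamma')=[\gamma]\wedge[\gamma'].
\]

\begin{lemma}\label{dual}
On cycles, $B+F=2T$.
\end{lemma}

\begin{proof}
Let $(b_1,b_2)$ and $(\tilde b_1,\tilde b_2)$ be the Fourier transforms of $\gamma_v$ and $\gamma^f$ at a character $(\xi,\eta)$ of $\Z_n\times\Z_m$, and let $c$ be that of $\gamma(\cdot,11)$. The cycle conditions give
\[
(\xi-1)b_1+(\eta-1)b_2+(\xi-1)(\eta-1)c=0,
\]
while $\tilde b_1=\xi(b_1+(\eta-1)c)$ and $\tilde b_2=\eta(b_2+(\xi-1)c)$. If $\xi,\eta\ne1$, then
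\[
\tilde b_1=-\xi\,\frac{\eta-1}{\xi-1}\,b_2,\qquad \tilde b_2=-\eta\,\frac{\xi-1}{\eta-1}\,b_1,
\]
and the contributions to $B$ and $F$ in Parseval's formula cancel. If $\eta=1\ne\xi$, then $b_1=\tilde b_1=0$ and both contributions vanish. The case $\xi=1\neq\eta$ is symmetric. At the trivial character $b=\tilde b=(n[\gamma]_1,m[\gamma]_2)$, which contributes $T$ to each form.
\end{proof}

We now allow $q$ to be an indeterminate, in $\cW$ as well. Let $\tilde\cA$ be the $\C[q^{\pm1}]$-algebra with basis $E^\gamma$, indexed by chains, and product
\[
E^\gamma E^{\gamma'}=q^{(T-F)(\gamma,\gamma')}E^{\gamma+\gamma'}.
\]
Let $\cA$ be the subalgebra spanned by cycles. Setting $q$ equal to our root of unity and $E^{N\gamma}=k^{N\gamma}$, where $k^\gamma=\prod_ek_e^{\gamma(e)}$, gives finite-dimensional algebras $\cA_k\subset\tilde\cA_k$. Since $T-F=B-T$ on cycles, the rule
\[
E^\gamma\otimes\se^{[\gamma]}=k^\gamma\prod_v\se_v^{\gamma_v}
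\]
defines a representation of $\cA_k$ on $\cH_0$ that commutes with the charges.

Let $M_0$ be the matching with all $\delta=0$. It lies in the kernel of $B$, $F$ and $T$. Writing $M_o$ for the value of $\delta$ at $o$ in a matching $M$, put
\[
H_a(z)=\sum_{[M]=a}\sgn(M)\,z_{M_o}E^{M-M_0}\in\cA .
\]
For $z=(1,1,1,1)$ this acts as $H_a$, and changing $z$ rescales the couplings at $o$. If $a\notin\Delta^\circ$, then $\delta_1$ is constant on horizontal lines and $\delta_2$ on vertical lines. In that case $B(M,\cdot)=T(M,\cdot)$ on cycles, so $H_a(z)$ is central in $\cA$.

The next proposition is known \cite{S00,GK}. We prove it in our conventions, using for a) the loop-flipping argument of \cite{GK}.

\begin{proposition}\label{comm}
a) $[H_a(z),H_b(z)]=0$ in $\cA$. \quad b) Every joint eigenvalue $t$ of the $H_a$ on $\cH_0$ satisfies $\det P_t=\cP$.
\end{proposition}

\begin{proof}
a) For two matchings, $M-M'$ is a sum of disjoint simple loops $\gamma$. By Lemma \ref{dual},
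\[
(T-F)(M,M')=\tfrac12\sum_\gamma(B-F)(\gamma,M').
\]
The edge $(v,\delta)$ has direction $\delta-(\frac12,\frac12)$. Hence $2(B-F)(\gamma,M')$ is the number of left turns of $\gamma$ minus the number of right turns. So $(T-F)(M,M')$ is the sum of the rotation numbers of the loops, and non-contractible loops contribute zero. Exchanging $M$ and $M'$ on all contractible loops reverses this sum. It preserves $[M]$, $[M']$, $M+M'$ and $\sgn M\sgn M'$. It therefore matches the terms of $H_aH_b$ with those of $H_bH_a$.

b) By Lemma \ref{frob}, the product of the $N^{nm-1}$ polynomials $\det P_t$, taken with multiplicity, is $\pm\cP^{N^{nm-1}}$. Each has constant term $1$ and bidegree at most $(m,n)$. By Lemma \ref{hom}, $\cP$ is irreducible for generic couplings, and then each factor equals $\cP$. The general case follows by continuity.
\end{proof}

\subsection{The module attached to a site}

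Define the matrix $\tilde K$ by $\tilde K_e=E^e\otimes x^{[e]}\in\tilde\cA\otimes\cW^{\rm op}$. The commutation form of its entries is $-F$, so entries in different \emph{columns} commute. The cofactors $\tilde C_f$ of row $o$ therefore satisfy
\begin{equation}\label{syz}
\sum_f\tilde K_{vf}\tilde C_f=0\quad(v\ne o),\qquad
\sum_\delta z_\delta\tilde K_{o,o+\delta}\tilde C_{o+\delta}=E^{M_0}\sum_aH_a(z)\otimes x^a .
\end{equation}
Multiplying $\tilde C_f$ on the left by a suitable $E^\gamma$ gives an element $A_f\in\cA\otimes\cW^{\rm op}$ that involves only cycles avoiding $o$. After a similar rescaling, the first relations in (\ref{syz}) become relations among the $A_f$ over $\cA\otimes\cW^{\rm op}$.

For a ring $\cD$ receiving a homomorphism from $\cA$, with $q$ central, put
\[
\cM(\cD)=(\cD\otimes\cW^{\rm op})\Big/\sum_f(\cD\otimes\cW^{\rm op})A_f .
\]
This is a left $\cD$-module and a right $\cW$-module. Define $\cM_+(\cD)$ in the same way, using only non-negative powers of $x$ and $y$.

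The $A_f$ have bidegree at most $(m-1,n-1)$. Let $\mathsf N$ be the matrix of the coefficients of $x^b$ in $A_f$, where $b_1=m-1$ or $b_2=n-1$, and where $f=(i,j)$ has $i=n-1$ or $j=m-1$. It is square, of size $n+m-1$. If $\mathsf N$ is invertible over $\cD$, each such $x^b$ reduces to the $g$ \emph{low monomials} $x^a$, with $0\le a_1\le m-2$ and $0\le a_2\le n-2$. The span of these is then stable under $x$ and $y$, so they span $\cM_+(\cD)$.

\begin{lemma}\label{border}
Let the couplings be admissible at $o$. The commutative case $N=1$, $q=1$ is allowed.
\begin{itemize}
\item[a)] $\mathsf N$ is invertible over $\cA_k$.
\item[b)] $x$ and $y$ act invertibly on $\cM_+(\cA_k)$. This module is annihilated by a power of $\mathfrak m_1\cdots\mathfrak m_g$, where $\mathfrak m_l\subset\C[X,Y]$ is the ideal of $p_l$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\cD=\tilde\cA_k$ and fix the values $(X,Y)=p\in(\C^*)^2$. In every irreducible representation of the algebra generated by its entries, the transpose of $\tilde K$ has the form required in Lemma \ref{frob}, with $q^{-1}$ in place of $q$. Its numerical matrix is the transpose of $\cK(p)$. So if $\cC_{of}(p)\ne0$, then $\tilde C_f$ and the corresponding submatrix are invertible at $p$. The same holds after erasing any set of edges. This covers boundary points of $\PP\times\PP$, where some entries drop out.

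a) Let $F_0\subset\cD^{nm}$ be the kernel of the $g$ constant rows of $\tilde K$. A vector of $F_0$ is freely determined by its components with $i=n-1$ or $j=m-1$. Let $F_1\subset F_0$ be the subspace also killed by the $x$-coefficients of the $m-1$ rows linear in $x$. Define $F_2\subset F_0$ in the same way for $y$. Full rank at $(\infty,\infty)$ shows that $F_1$, $F_2$ and $F_1\cap F_2$ are free right $\cD$-modules of ranks $n$, $m$ and $1$. Hence $F_0=F_1+F_2$.

Let $c(y)$ be the coefficient of $x^{m-1}$ in the vector $(\tilde C_f)$, with $x^{m-1}$ written on the right in $\cW^{\rm op}$. By (\ref{syz}), it takes values in $F_1$ and is killed by the $n-1$ rows linear in $y$. Since $\cK'$ has full rank along $X=\infty$, the first paragraph shows that
\[
0\to\cD\otimes\mathcal O(1-n)\xrightarrow{\ c\ }F_1\otimes\mathcal O\to\cD^{n-1}\otimes\mathcal O(1)\to0
\]
is exact at every point of $\PP$. Twist by $\mathcal O(-2)$ and take $H^1$. This shows that the $n$ coefficients of $c(y)$ form a basis of $F_1$. Likewise the coefficients of $(\tilde C_f)$ with $b_2=n-1$ form a basis of $F_2$. Together these $n+m-1$ vectors generate $F_0$. So $\mathsf N$ is invertible over $\cD$, and hence over the finite-dimensional subalgebra $\cA_k$.

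b) The module is finite-dimensional by a). Its quotient by the images of $x$ and $y-\eta$ is zero for every $\eta\in\C$, because some $A_f(0,\eta)$ is invertible. So $x$ is surjective, and the same holds for $y$. At a point of $(\C^*)^2$ other than the $p_l$ some $A_f$ is invertible, so the module has no support there.
\end{proof}

\section{The SOV representation}

\subsection{Algebraic identities}

Enumerate $\Delta^\circ=\{a(1),\dots,a(g)\}$ and put $\mathbf x=x^{a(1)}\otimes\dots\otimes x^{a(g)}$.

\begin{proposition}\label{ident}
For admissible couplings, $\cM(\cA_k)$ is free over $\cA_k$ with basis $x^{a(1)},\dots,x^{a(g)}$. Write the class of $h\in\cW$ as $\sum_l\rho_l(h)x^{a(l)}$, and define
\[
s(h_1\otimes\dots\otimes h_g)=\sum_{\pi\in S_g}\sgn(\pi)\,\rho_{\pi(1)}(h_1)\cdots\rho_{\pi(g)}(h_g).
\]
Then $s$ is alternating and $s(\mathbf x)=1$. For all $z\in\C^4$, all $\mathbf h\in\cW^{\otimes g}$ and all symmetric $\sigma\in\cW^{\otimes g}$,
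\begin{gather}
s(\sigma\mathbf x)\,s(\mathbf h)=s(\sigma\mathbf h),\label{S1}\\
\sum_{a\in\Delta}H_a(z)\,s(x^ah_1\otimes h_2\otimes\cdots)=0=\sum_{a\in\Delta}s(h_1x^a\otimes h_2\otimes\cdots)\,H_a(z).\label{S2}
\end{gather}
\end{proposition}

\begin{proof}
We first prove the statement near $q=1$, and then transfer it to the root of unity.

\emph{Step 1: freeness near $q=1$.} On the torus $\operatorname{Spec}\cA|_{q=1}$, take a point given by Lemma \ref{hom} with $N=1$. Let $\mathbb F$ be the field of meromorphic germs there. Let $\hat\cA=\mathbb F[[\hbar]]$, with the Moyal product in logarithmic coordinates. Then $\cA\subset\hat\cA$ with $q=e^\hbar$, and $\hat\cA[\hbar^{-1}]$ is a skew field.

By Lemma \ref{border}, $\mathsf N$ is invertible over $\hat\cA$, so the low monomials span $\cM_+(\hat\cA)$. Modulo $\hbar$ this module is the ring of functions on the $g$ points $p_l$, which are defined over $\mathbb F$.

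By the Hilbert--Burch theorem, the rows of $\cK'$ generate all relations among its maximal minors. These relations lift, by (\ref{syz}). Hence if $\sum r_fA_f$ is divisible by $\hbar$, we can subtract an exact relation to make all $r_f$ divisible by $\hbar$. So $\cM_+(\hat\cA)$ has no $\hbar$-torsion, and the low monomials are a basis. Since $x$ and $y$ act invertibly modulo $\hbar$, we have $\cM_+(\hat\cA)=\cM(\hat\cA)$. Multiplying the basis by $xy$ shows that the $x^{a(l)}$ are also a basis.

\emph{Step 2: separate variables.} Choose a basis in which $x$ and $y$ are diagonal modulo $\hbar$, with entries $p_l=(x_l,y_l)$. Suppose that their off-diagonal entries begin with $\hbar^d\xi_{ll'}$ and $\hbar^d\eta_{ll'}$. The relation $xy=q^2yx$ gives
\[
(x_l-x_{l'})\eta_{ll'}=(y_l-y_{l'})\xi_{ll'} .
\]
As $p_l\ne p_{l'}$, one change of basis of the form $1+O(\hbar^d)$ removes both terms. In the limit, $\cM(\hat\cA)=\bigoplus_l\hat\cA\,\varepsilon_l$ with summands stable under $\cW$. We normalize so that the class of $1$ is $\sum\varepsilon_l$.

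The formula $\varepsilon_lh=\hat h_l\varepsilon_l$ defines homomorphisms $h\mapsto\hat h_l$ from $\cW$ to $\hat\cA$. By the definition of $\rho$ and by (\ref{syz}),
\begin{equation}\label{roots}
\hat h_l=\sum_{l'}\rho_{l'}(h)\,\hat x_l^{a(l')},\qquad\sum_aH_a(z)\,\hat x_l^a=0 .
\end{equation}

\emph{Step 3: different pairs commute.} Let $l\ne l'$. From (\ref{roots}) and Proposition \ref{comm},
\[
\sum_{a,b}H_a(z)H_b(z)\,[\hat x_l^a,\hat x_{l'}^b]=0 .
\]
Suppose that the four commutators of $\hat x_l,\hat y_l$ with $\hat x_{l'},\hat y_{l'}$ are $O(\hbar^d)$, as they are for $d=1$. Their coefficients of $\hbar^d$ define a bilinear form $\varpi$ on the cotangent planes at $p_l$ and $p_{l'}$. By the Leibniz rule, the identity above gives
\[
\varpi\big(\nu_l(z),\nu_{l'}(z)\big)=0\qquad\text{for all }z .
\]
By Lemma \ref{hom}, the maps $\nu_l,\nu_{l'}$ are surjective over $\mathbb F$, and there is $z_0\in\ker\nu_l\setminus\ker\nu_{l'}$. Polarization gives $\varpi(\cdot,\nu_{l'}(z_0))=0$, so $\varpi$ has rank at most one. The displayed quadratic form is then a product of two linear forms in $z$. One of them vanishes, so $\varpi=0$. By induction on $d$, the two pairs commute.

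\emph{Step 4: the identities.} We now have a homomorphism $\iota:\cW^{\otimes g}\to\hat\cA$. Put $\Alt=\sum\sgn(\pi)\pi$ and $\hat\sV=\iota(\Alt\mathbf x)=\det(\hat x_l^{a(l')})$. This element is nonzero modulo $\hbar$, hence invertible. Substitute (\ref{roots}) into each factor of $\iota(\Alt\mathbf h)$ in turn, each time moving the monomial to the right past the remaining factors. This gives
\[
\iota(\Alt\mathbf h)=s(\mathbf h)\,\hat\sV .
\]
Alternation, (\ref{S1}) and the first half of (\ref{S2}) follow.

For the second half, put $b_l=-\sum_{a\notin\Delta^\circ}H_a(z)\hat x_l^a$. The coefficients in this sum are central, so $b_l$ commutes with the other pairs. Let $\hat\sV_a$ be $\hat\sV$ with column $a$ replaced by $(b_l)$. By (\ref{roots}) and (\ref{cramer}), $H_a(z)\hat\sV=\hat\sV_a$ for $a\in\Delta^\circ$. By (\ref{cramer}) again, the system $\sum_{a\in\Delta^\circ}\hat x_l^ac_a=b_l$ has the solution $c_a=\hat\sV^{-1}\hat\sV_a=\hat\sV^{-1}H_a(z)\hat\sV$. Thus $\sum_{a\in\Delta}\hat x_l^a\hat\sV^{-1}H_a(z)=0$, as required.

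\emph{Step 5: specialization.} The Noetherian domain $\cA$ has a skew field of fractions $\mathcal F$, contained in $\hat\cA[\hbar^{-1}]$. Let $\cA'$ be the specialization of $\cA$ at our root of unity. It is a domain. Order of vanishing at this value of $q$ is therefore a valuation on $\mathcal F$, with residue skew field $\operatorname{Frac}\cA'$.

The algebra $\cA'$ is finite over the central subalgebra spanned by the $E^{N\gamma}$. Localize it at the maximal ideal $E^{N\gamma}=k^{N\gamma}$, and let $\mathcal F_k$ be the preimage of this localization in the valuation ring. Then $\cA\subset\mathcal F_k\subset\mathcal F$, and there is a surjection $\mathcal F_k\to\cA_k$ whose kernel lies in the Jacobson radical. So a matrix over $\mathcal F_k$ is invertible if its image is.

By Lemma \ref{border} a), the low monomials span $\cM_+(\mathcal F_k)$. They are independent by Step 1. By Lemma \ref{border} b), the matrices of $x$ and $y$ are invertible. Hence $\cM(\mathcal F_k)$ is free on the $x^{a(l)}$, and all $\rho_l(h)$ lie in $\mathcal F_k$. The identities of Step 4 hold in $\mathcal F_k$ and pass to $\cA_k$.
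\end{proof}

The proof expresses $\rho_l(h)$ in terms of the coefficients of the $A_f$, by ring operations and inversion of three matrices. Acting on $\cH_0$, the values of $s$ are therefore continuous in the admissible couplings and independent of the couplings at $o$. If the reference lines avoid $o$, they commute with $\su_o$ and $\sw_o$.

\subsection{Separation of variables}

\begin{theorem}\label{sov}
Let the couplings be admissible at $o$, and let the reference lines avoid $o$. Write $x_l^a$ for $x^a(p_l)$ acting on the $l$-th factor of $(\C^N)^{\otimes g}$, and put $\sV=\det(x_l^{a(l')})$. Then $\sV$ is invertible. Every sector can be identified with $(\C^N)^{\otimes g}$, independently of the couplings at $o$, so that:
\begin{itemize}
\item[I)] for every $l$,
\begin{equation}\label{sep}
\sum_{a\in\Delta}H_a\,x_l^a=0,\qquad\sum_{a\in\Delta}x_l^a\,\sV^{-1}H_a=0 ;
\end{equation}
\item[II)] $\su_o$ and $\sw_o\Theta^{-1}$ act as identity maps between sectors, where $\Theta$ is the charge of the vertical line through $o$.
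\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{border} b), for some $d$ the form $s$ descends to $\bigoplus_l\cW_l$, where $\cW_l=\cW/\mathfrak m_l^d\cW$.

Assume first that all $\nu_l$ are surjective, which holds generically by Lemma \ref{hom}. We claim that $s$ vanishes whenever $h_1$ and $h_2$ lie in the same $\cW_l$. Choose $z,z'\in(\C^*)^4$ such that the curves $\cP_{z^N}=0$ and $\cP_{z'^N}=0$ are smooth and transversal at $p_l$. The values of $s$ in question generate a submodule of $\operatorname{End}\cH_0$ under left multiplication by the $H_a(z)$ and right multiplication by the $H_a(z')$. These operations commute.

If this module is nonzero, it has a one-dimensional quotient, on which the operations act by joint eigenvalues $t$ and $t'$. We obtain a nonzero scalar form, alternating in $h_1,h_2\in\cW_l$. By (\ref{S2}), it vanishes for $h_1\in P_t\cW_l+\cW_lP_{t'}$. By the Cayley--Hamilton theorem and Proposition \ref{comm}, this subspace contains
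\[
\cP_{z^N}\cW_l+\cP_{z'^N}\cW_l=\mathfrak m_l\cW_l .
\]
Since both curves are smooth at $p_l$, the matrices $P_t(p_l)$ and $P_{t'}(p_l)$ have corank one. So the subspace has codimension one, and the alternating form is zero. This contradiction proves the claim.

Let $\mathcal R=\cW_1\otimes\dots\otimes\cW_g$, let $\operatorname{pr}:\cW^{\otimes g}\to\mathcal R$ be the projection, and let $\tilde s$ be the restriction of $s$ to $\mathcal R$. The claim gives
\begin{equation}\label{fact}
s(\mathbf h)=\tilde s(\operatorname{pr}\Alt\mathbf h).
\end{equation}
The $p_l$ are distinct, so symmetric tensors map onto $\mathcal R$. Put $\sV=\operatorname{pr}\Alt\mathbf x$. Then (\ref{S1}) reads $\tilde s(A\sV)\tilde s(A')=\tilde s(AA')$ for $A,A'\in\mathcal R$. Thus $\Psi(A)=\tilde s(A\sV)$ is a unital representation of $\mathcal R$ on each sector. Moreover $\Psi(\sV)\tilde s(1)=1$ and $\tilde s(A)=\Psi(A)\Psi(\sV)^{-1}$.

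The only simple $\mathcal R$-module is $(\C^N)^{\otimes g}$. It has the dimension of a sector, so each sector is this module. In particular, (\ref{fact}) holds with $d=1$. In that form both sides are continuous in the couplings. So (\ref{fact}) holds for all admissible couplings, and with it the construction of $\Psi$.

Now (\ref{S2}), applied in the $l$-th slot, gives (\ref{sep}). The operators $\su_o$ and $\sw_o\Theta^{-1}$ commute with each other and with $\Psi$. They generate an action of $\Z_N^2$ that permutes the sectors freely. Choose the identification on one sector of each orbit and transport it by this action. This gives II).
\end{proof}

\section{Form factors of local operators}

\begin{theorem}\label{main}
Assume the hypotheses of Theorem \ref{sov}.
\begin{itemize}
\item[I)] Let $t\in\C^\Delta$ have the boundary coefficients of a given sector. Then $t$ is a joint eigenvalue in that sector if and only if $\det P_t=\cP$. Its left and right eigenspaces are spanned by the states
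\[
\langle t|=\bigotimes_l\bar Q_l,\qquad|t\rangle=\sV\bigotimes_lQ_l,\qquad\text{where }\ \bar Q_lP_t(p_l)=0,\quad P_t(p_l)Q_l=0 .
\]
\item[II)] Let $\langle t|$ and $|t'\rangle=\sV\bigotimes Q'_l$ be such states, and let $\vartheta$ be the value of $\Theta$ on $|t'\rangle$. For all $r,r'\in\Z_N$,
\begin{equation}\label{ff}
\langle t|\su_o^r\sw_o^{r'}|t'\rangle=\vartheta^{\,r'}\det_{1\le l\le g,\ a\in\Delta^\circ}\big(\bar Q_l\,x^a(p_l)\,Q'_l\big)
\end{equation}
if the operator maps the sector of $t'$ to that of $t$. Otherwise the form factor is zero. The formula also holds when the two states belong to models with different couplings at $o$.
\item[III)] If each $P_t(p_l)$ has corank one and we normalize by $Q_l\bar Q_l=\adj P_t(p_l)$, then
\begin{equation}\label{norm}
\langle t|t\rangle=\det_{1\le l\le g,\ a\in\Delta^\circ}\frac{\partial\det P_t(p_l)}{\partial t_a}.
\end{equation}
\end{itemize}
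\end{theorem}

\begin{proof}
By (\ref{sep}), a left eigenvector $\langle t|$ is killed by $P_t(p_l)$ in the $l$-th factor, for every $l$. Conversely, a covector with this property satisfies $\sum_{a\in\Delta^\circ}\langle t|(H_a-t_a)x_l^a=0$ for all $l$. By (\ref{cramer}) and the invertibility of $\sV$, it is an eigenvector. The same argument applies to $\sV^{-1}|t\rangle$.

If $\det P_t=\cP$, all the kernels are nonzero, because $\cP(p_l)=0$. The converse is Proposition \ref{comm} b). This proves I).

Since $\su_o^r\sw_o^{r'}=\su_o^r(\sw_o\Theta^{-1})^{r'}\Theta^{r'}$, Theorem \ref{sov} II) reduces the form factor to $\vartheta^{r'}(\bigotimes\bar Q_l)\sV(\bigotimes Q_l')$. Row $l$ of $\sV$ acts only on the $l$-th factor, which gives (\ref{ff}). Finally, $\partial_{t_a}\det P_t(p_l)=\operatorname{tr}\big(x^a(p_l)\adj P_t(p_l)\big)$ gives (\ref{norm}).
\end{proof}

The monomials in (\ref{ff}) form a basis of all operators at the site $o$. Each entry of the determinant is a sum of $N$ terms.

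\section{Form factors as theta functions}

\subsection{The line bundle of two eigenvalues}

In this section the couplings are generic. We use the following result of \cite[Section 7]{GK}, see also \cite{Fock,GGK}: the map from the couplings to the pair $(\Sigma,D_v)$ is dominant onto the space of curves of bidegree $(m,n)$ with an effective divisor of degree $g$.

So $\Sigma$ is smooth and transversal to the boundary. By (\ref{bdry}), the vertical line $i$ gives points $\alpha_i,\beta_i$ of $\Sigma$ on $X=0,\infty$. The horizontal line $j$ gives points $\alpha'_j,\beta'_j$ on $Y=0,\infty$.

The map $t\mapsto\det P_t$ from $\C^\Delta$ to itself is homogeneous. It vanishes only at $0$, because $\cW$ is a domain. Hence it is finite, and unramified over a generic $\cP$. For $a\in\Delta^\circ$, the polynomials $\partial_{t_a}\det P_t$ are then a basis of the span of the interior monomials in $X,Y$. These are independent on $D_v$, by Lemma \ref{border} for $N=1$. So (\ref{norm}) is nonzero. The eigenspaces are lines because $\Sigma$ is smooth, and it follows that the spectrum is simple.

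Fix a vertical line $i$ other than the reference line, and write $v_j=(i,j)$, $D_j=D_{v_j}$, $\alpha=\alpha_i$, $\beta=\beta_i$. Let $0<r<N$. Let $t,t'$ be eigenvalues such that $\su_{v_j}^r$ maps the sector of $t'$ to that of $t$. Thus $\Theta_i(t)=q^{-2r}\Theta_i(t')$, and the other charges agree.

Let $\tilde\Sigma$ be the smooth curve $\cP(\lambda^N,\mu^N)=0$. The kernels of $P_t$ form a line bundle $\cQ_t$ on $\tilde\Sigma$. Its dual is the cokernel of an injective map $\mathcal O(-m,-n)^N\to\mathcal O^N$, so its degree does not depend on $t$. The deck group $\Z_N^2$ acts on $\operatorname{Hom}(\cQ_{t'},\cQ_t)$, and the invariant sections are those with
\begin{equation}\label{equi}
G(q^2\lambda,\mu)=\sw^{-1}G(\lambda,\mu)\sw,\qquad G(\lambda,q^2\mu)=\su\,G(\lambda,\mu)\su^{-1}.
\end{equation}

By (\ref{bdry}), over $\alpha$ and $\beta$ the fibres of $\cQ_t$ and $\cQ_{t'}$ are eigenlines of $\sw$, with eigenvalues in the ratio $q^{2r}$. Over every other boundary point the two fibres coincide. So the order of an invariant section is congruent modulo $N$ to
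\begin{equation}\label{orders}
-r\ \text{ over }\alpha,\qquad r\ \text{ over }\beta,\qquad0\ \text{ over the other boundary points.}
\end{equation}
Let $\cG$ be the sheaf on $\Sigma$ of invariant sections having at least these orders and regular elsewhere. It is a line bundle of degree zero that depends only on $P_t$ and $P_{t'}$. Its fibres at the points $\alpha'_j,\beta'_j$ are canonically $\C$.

\subsection{Theta function formulae}

Let $\theta$ be the Riemann theta function of $\Sigma$ and $\mathsf A$ the Abel map. A divisor class of degree $g-1$ is viewed as a point of the Jacobian by subtracting the Riemann class. Let $\xi\in\C^g$ represent $\cG$.

On the universal cover of $\Sigma$, the bundle $\cG$ has a nowhere vanishing section $\psi$, unique up to a factor, such that $\psi(p)\,\theta(\zeta+\xi-\mathsf A(p))/\theta(\zeta-\mathsf A(p))$ is single-valued for generic $\zeta$. Fix lifts of the boundary points to this cover. Let $\zeta_0\in\C^g$ represent $D_0-\beta$, and put
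\[
\zeta_{j+1}=\zeta_j+\mathsf A(\alpha'_{j+1})-\mathsf A(\beta'_j),\qquad\omega=\mathsf A(\beta)-\mathsf A(\alpha).
\]

\begin{theorem}\label{theta}
For generic couplings, $\zeta_j$ represents $D_j-\beta$, and the following hold.
\begin{itemize}
\item[I)] If $v_j$ is not on the horizontal reference line, then
\begin{equation}\label{weight}
\frac{\langle t|\su_{v_j}^r|t'\rangle\,\langle t'|\su_{v_j}^{-r}|t\rangle}{\langle t|t\rangle\,\langle t'|t'\rangle}
=c_{t,t'}\,\frac{\theta(\zeta_j-\xi)\,\theta(\zeta_j+\omega+\xi)}{\theta(\zeta_j)\,\theta(\zeta_j+\omega)} .
\end{equation}
The constant depends only on $P_t,P_{t'}$ and the lifts $\xi,\omega$. In particular it is the same for all $j$, and along isospectral families of couplings.
\item[II)] If $r=1$, then for $0\le j<m$
\begin{equation}\label{BA}
\langle t|\su_{v_j}|t'\rangle=c\,\frac{\theta(\zeta_j-\xi)}{\theta(\zeta_j)}\,
\prod_{l=0}^{j-1}\frac{q\,k^{11}_{v_l}}{k^{01}_{v_l}\,k^{10}_{v_{l+1}}}\,\frac{\psi(\alpha'_{l+1})}{\psi(\beta'_l)},
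\end{equation}
with $c$ independent of $j$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The divisors.} Choose the origin so that $v_j=(n-1,m-1)$ and $v_{j+1}=(n-1,0)$. These sites share the faces $f=(n-1,0)$ and $f'=(0,0)$. This time extend $K$ and $\cK$ to $\PP\times\PP$ by homogenizing their columns.

The transpose of $\cK$ has the same form as $\cK$, after a reflection of the lattice. So by Section 2.3, the component $\Phi_{f'}$ of the null vector of $\cK$ on $\Sigma$ vanishes only on a reduced divisor $D'$ of degree $g$ in $(\C^*)^2$. The cofactor $\cC_{vf'}$ is the product of $\Phi_{f'}$ and a component of the left null vector, so it vanishes on $D_v+D'$.

Put $\Omega=dX/(XY\partial_Y\cP)$, and multiply it by the sum of the terms of $\cP$ containing the edge $(v_j,11)$. This differential is nonzero and vanishes on $D_j+D'$. By (\ref{bdry}), its only possible poles are simple ones at $\beta$ and $\beta'_j$. The edge $(v_{j+1},10)$ is treated in the same way. Counting degrees,
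\begin{equation}\label{div}
D_j+D'\sim K_\Sigma+\beta+\beta'_j,\qquad D_{j+1}+D'\sim K_\Sigma+\beta+\alpha'_{j+1}.
\end{equation}
Subtracting these relations proves the first assertion.

\emph{Proof of I).} For $a\in\Delta^\circ$, let $\sigma^{tt'}_a$ be the map $\adj(P_t)\,x^a:\cQ_{t'}\to\cQ_t$. It is invariant. As a section of $\operatorname{Hom}(\cQ_{t'},\cQ_t)\otimes\mathcal O(Nm,Nn)$ it vanishes on the boundary of $\tilde\Sigma$, because $a$ is interior. By (\ref{orders}), its orders there are at least $N-r$ over $\alpha$, $r$ over $\beta$, and $N$ elsewhere.

Hence $\sigma_a^{tt'}\Omega$ is a holomorphic section of $\cG\otimes K_\Sigma(\beta)$. Likewise $\sigma_a^{t't}\Omega$ is a section of $\cG^{-1}\otimes K_\Sigma(\alpha)$. The forms $\sigma_a^{tt}\Omega$ and $\sigma_a^{t't'}\Omega$ are holomorphic differentials, which we regard as sections of $K_\Sigma(\beta)$ and $K_\Sigma(\alpha)$.

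These four bundles have degree $2g-1$. For a bundle $L$ of this degree, the determinant of $g$ sections at $(p_1,\dots,p_g)\in\Sigma^g$ either vanishes identically, or has as its divisor the diagonals plus the divisor of $\theta(L-\sum p_l)$ \cite{Fay}. By Theorem \ref{main}, the left side of (\ref{weight}) is the value at $D_j$ of the ratio of these four determinants. This ratio is a meromorphic function on $\Sigma^g$, determined by $P_t$ and $P_{t'}$. It is either zero or has the same divisor as the theta quotient in (\ref{weight}). This proves I).

\emph{Proof of II).} Away from $D'$, Lemma \ref{frob} b) shows that $\varphi\mapsto\varphi_{f'}$ identifies $\ker K$ with $\ker J$. Define an operator $G$ on $\ker J$ by
\[
\varphi_{n-1,0}=G\,\varphi_{n,0}.
\]
Taking its matrix element between $\langle t|$ and $|t'\rangle$ gives a meromorphic map $G_{tt'}:\cQ_{t'}\to\cQ_t$. This map satisfies (\ref{equi}). Indeed, conjugation by $\mathsf W$ or $\mathsf U$ shifts $\lambda$ or $\mu$, up to a rescaling of $\varphi$ that jumps only across a reference line, and no reference line separates these two faces.

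Away from $D'$, the operator $G$ is regular, except for at most a simple pole at $\lambda=0$ coming from $\varphi_{n,0}=\lambda\varphi_{f'}$. Near a point of $D'$, choose $f_0$ with $\Phi_{f_0}\ne0$. By Lemma \ref{frob} b),
\[
\lambda G=c_fc_{f'}^{-1}=c_fc_{f'}^{N-1}\,\Phi_{f_0}/\Phi_{f'},
\]
which has at most a simple pole. By (\ref{orders}) with $r=1$, it follows that $G_{tt'}\in H^0(\cG(D'))$.

For a given $\Sigma$ there are finitely many bundles $\cG$, while $D_j$ is generic. So $\theta(\zeta_j)\,\theta(\zeta_j-\xi)\ne0$. By (\ref{div}), the classes $D'-\beta'_j$ and $D'-\alpha'_{j+1}$ are represented by $-\zeta_j$ and $-\zeta_{j+1}$. Therefore $h^0(\cG(D'))=1$, and
\begin{equation}\label{G}
G_{tt'}(p)=\mathrm{const}\cdot\psi(p)\,\frac{\theta(D'-p+\xi)}{\theta(D'-p)} .
\end{equation}

At $\mu=0$ and $\mu=\infty$ the matrix $K$ is block triangular, with one block for each horizontal line. Over $\alpha'_{j+1}$ or $\beta'_j$, only the block of the corresponding line is singular, by Lemma \ref{frob} a). In both cases a null vector is supported on the faces $(\cdot,0)$. The equations (\ref{lin}) at $v_{j+1}$ and at $v_j$ then give
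\[
G_{tt'}(\alpha'_{j+1})=-k^{10}_{v_{j+1}}\langle t|\su_{v_{j+1}}|t'\rangle,\qquad
G_{tt'}(\beta'_j)=-q\,\frac{k^{11}_{v_j}}{k^{01}_{v_j}}\,\langle t|\su_{v_j}|t'\rangle .
\]
Comparison with (\ref{G}) gives the step from $j$ to $j+1$ in (\ref{BA}).
\end{proof}

Both constants are fixed by evaluating (\ref{ff}) at one site. Write $W_j(t,t')$ for (\ref{weight}) with $r=1$, and $F_j(t,t')$ for the right side of (\ref{BA}) with $c=1$. The two-point function along the chain, in any eigenstate, is then
\[
\frac{\langle t'|\su_{v_j}^{-1}\su_{v_{j'}}|t'\rangle}{\langle t'|t'\rangle}=\sum_tW_j(t,t')\,\frac{F_{j'}(t,t')}{F_j(t,t')}.
\]

\section{Conclusion and outlook}

\subsection{Conclusions}

The determinant structure found in \cite{GMN} holds in every rank, for odd and even $N$, and for a full basis of operators at a site of the layer. Generic homogeneous couplings are included directly. For generic couplings, (\ref{BA}) gives the dependence of the spin form factor on the site, with no need for a propagator or a chiral Potts curve. The classical background moves linearly on the Jacobian, and a pair of quantum eigenstates shifts the argument of the theta function by one vector $\xi$.

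\subsection{Outlook}

All results here concern finite lattices. We do not take the thermodynamic limit, which is needed for order parameters. The generator $\mathsf v_n$ of \cite{GMN} involves two sites of the layer, so (\ref{ff}) does not give it a single determinant. Proposition \ref{ident} relies mainly on commuting Hamiltonians that depend linearly on the weights at one vertex. It is natural to expect an extension to the other dimer graphs of \cite{GK}.

\end{document}
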